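# Exact correlation lengths of a random spin-½ XY chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The large-distance spin correlations of the isotropic spin-½ XY chain in a transverse field are determined for arbitrary ergodic disorder and every temperature $T>0$. In almost every sample the $xx$ and $zz$ correlation lengths are explicit functionals of the density of states and the mean logarithmic coupling. For the Derzhko–Richter chain with correlated Lorentzian disorder both lengths are found in closed form, and the $xx$ correlation is shown to be asymptotically log-normal.

**PACS codes:** 75.10.-b

**Keywords:** spin-½ XY chain, Lorentzian disorder, spin correlations, correlation length, Thouless formula

## 1. Introduction

E. Lieb, T. Schultz and D. Mattis$^{1}$ expressed the spin correlations of the XY chain as determinants of free-fermion contractions. For a uniform chain these are Toeplitz determinants, and the thermal correlation lengths are known.$^{2-4}$ For random chains, exact solutions have mainly concerned thermodynamics. H. Nishimori$^{5}$ solved the chain in a Lorentzian field using P. Lloyd's model.$^{6}$ O. Derzhko and J. Richter$^{7}$ used the extension due to W. John and J. Schreiber$^{8}$ to treat Lorentzian couplings with a correlated field, and later added a Dzyaloshinskii–Moriya term.$^{9}$ They noted that their solution does not give the averaged spin correlations, which were then studied numerically.$^{10}$

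The rigorous results on thermal and ground-state correlations of random XY chains closest to this work are the exponential bounds of A. Klein and J. F. Perez,$^{11}$ E. Hamza, R. Sims and G. Stolz,$^{12}$ and R. Sims and S. Warzel.$^{13}$ They do not identify the decay rate. R. H. McKenzie$^{14}$ related typical correlation lengths at $T=0$ to the localization length. For the random Ising chain at $T>0$, typical lengths have been computed numerically.$^{15}$

We show that the density of states $dN$ determines the thermal correlation lengths of almost every sample:

$$
\frac1{\xi_x}=\gamma(0)+\int\ln\Big|\coth\frac{E}{2T}\Big|\,dN(E),\qquad \frac1{\xi_z}=2\gamma(i\pi T). \tag{1}
$$

Here $\gamma$ is the Lyapunov exponent given by the Thouless formula.$^{16}$ No localization assumption is made, and the couplings may be unbounded. To our knowledge, (1) has not been obtained before for random chains.

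The derivation uses Jacobi's theorem on complementary minors, as A. Böttcher and H. Widom$^{17}$ did for Toeplitz symbols with nonzero winding number. Szegő-type theorems for ergodic operators$^{18,19}$ are related. They concern principal blocks, whereas the spin correlation is a shifted minor, and the shift produces the term $\gamma(0)$.

Section 2 sets up the fermion representation and the Green function estimates. Section 3 proves (1). Section 4 evaluates it for Lorentzian disorder and treats the fluctuations, and Section 5 concludes.

## 2. Jordan–Wigner transformation and one-fermion Green functions

Consider

$$
H=\sum_j\Omega_js_j^z+\sum_jJ_j\,(s_j^xs_{j+1}^x+s_j^ys_{j+1}^y),\qquad t_j=J_j/2, \tag{2}
$$

at a fixed temperature $T=1/\beta>0$. Thermal averages are limits over open chains $[-L,L]$, and a bar denotes the disorder average. We assume only that $(J_j,\Omega_j)$ is stationary and ergodic, with

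$$
\overline{|\ln|J_j||}<\infty,\qquad \overline{\ln(1+|\Omega_j|)}<\infty. \tag{3}
$$

Limits below hold almost surely unless stated otherwise. The constant $C$ may depend on $T$ and on the sample, but not on distances.

The fermions have the one-particle matrix $h$ with $h_{jj}=\Omega_j$ and $h_{j,j+1}=h_{j+1,j}=t_j$. Put $r_j=\|he_j\|$, where $e_j$ is the unit vector at site $j$. By (3), $\ln(1+r_n)$ and $\ln|t_n|$ are $o(n)$.

Fix $M$ such that $|t_j|\le M$ has positive probability, and call $n$ *good* if $|t_n|\le M$. Good sites have positive density, so ratios of consecutive good $n$ tend to 1. Also $\sum1/|t_j|$ diverges in both directions. By Carleman's criterion $h$ is essentially self-adjoint, so bounded continuous functions of its truncations converge strongly.

With $K=\tanh(\beta h/2)$, Wick's theorem gives$^{1}$

$$
\begin{aligned}
C_n^x&\equiv\langle s_0^xs_n^x\rangle=\tfrac14(-1)^n\det(K_{jk})_{0\le j\le n-1,\ 1\le k\le n},\\
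C_n^z&\equiv\langle s_0^zs_n^z\rangle-\langle s_0^z\rangle\langle s_n^z\rangle=-\tfrac14K_{0n}^2 .
\end{aligned}\tag{4}
$$

We use the positive functions

$$
g(E)=\frac{\tanh(\beta E/2)}{E}=\sum_{k\ge0}\frac{4T}{E^2+\omega_k^2},\qquad
F(E)=\frac1{g(E)}=2T+\sum_{k\ge1}\frac{4TE^2}{E^2+\nu_k^2}, \tag{5}
$$

where $\omega_k=(2k+1)\pi T$ and $\nu_k=2k\pi T$. They satisfy $2T\le F(E)\le2T+|E|$.

For an interval $\Lambda$, let $h_\Lambda$ be the restriction of $h$, and put $G^\Lambda(z)=(h_\Lambda-z)^{-1}$ and $G=G^{\mathbb Z}$. We write $g_\Lambda$ for the $\Lambda\times\Lambda$ block of $g(h)$. It differs from $g(h_\Lambda)$.

The density of states is defined by $\int\phi\,dN=\overline{\phi(h)_{00}}$. For continuous $\phi=O(\ln(2+|E|))$,

$$
n^{-1}\,\mathrm{Tr}\,\phi(h_{[0,n]})\to\int\phi\,dN. \tag{6}
$$

For resolvents this is the ergodic theorem, since cutting two bonds is a perturbation of rank at most four. Weak convergence of the eigenvalue distributions follows. The tails are controlled by Hadamard's inequality,

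$$
\mathrm{Tr}\ln(1+h_\Lambda^2/R^2)\le\sum_{j\in\Lambda}\ln(1+r_j^2/R^2),
$$

whose right side per site has a limit that vanishes as $R\to\infty$.

Define

$$
\gamma(z)=\int\ln|E-z|\,dN(E)-\overline{\ln|t_j|},\qquad
d_x(\omega)=\frac{|\det(h_{[1,x-1]}-i\omega)|}{|t_0t_1\cdots t_{x-1}|}.
$$

For $\omega>0$, (6) gives

$$
d_x(\omega)=e^{x\gamma(i\omega)+o(x)}, \tag{7}
$$

and $\gamma(i\omega)$ is strictly increasing in $\omega$. By Cramer's rule,

$$
1/d_x(\omega)=|t_0t_{x-1}G^{[1,x-1]}_{1,x-1}(i\omega)|\le|t_0t_{x-1}|/\omega .
$$

Hence $\gamma(i\omega)\ge0$, and $\gamma(0)$ is finite by monotone convergence. The matrix $h_{[1,x-1]}$ has an eigenvalue of modulus at most $r_1$, so

$$
d_x(\omega)\ge d_x(\omega')\,\frac{\omega}{r_1+\omega'}\qquad(\omega\ge\omega'>0,\ x\ge2). \tag{8}
$$

Cut the bond $(0,1)$ and then the bond $(x-1,x)$, applying the resolvent identity each time. For $j\le0$ and $k\ge x\ge2$ this gives

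$$
G_{jk}=G_{j0}\;t_0\,G^{[1,x-1]}_{1,x-1}\,t_{x-1}\;G^{[1,\infty)}_{xk}. \tag{9}
$$

Consequently

$$
\|G(i\omega)_{\le0,\ \ge x}\|\le\frac1{\omega^2d_x(\omega)},\qquad
\mathrm{Im}\,G^\Lambda_{jj}(i\omega)\ge\frac{\omega}{\omega^2+r_j^2}, \tag{10}
$$

where the second bound is Jensen's inequality. Both bounds also hold in long finite chains.

## 3. Spin correlation functions for ergodic disorder

**Factorization of $C_n^x$.** Let $\Lambda=[-1,n]$. Let $B$ be the $\Lambda\times\Lambda$ matrix whose rows $-1$ and $0$ are $e_{-1}^T$ and $e_0^T$, and whose row $j+1$ is row $j$ of $h$, for $0\le j\le n-1$. It is lower triangular, with determinant $t_0\cdots t_{n-1}$.

Since $K=h\,g(h)$, the matrix in (4) is the $[1,n]\times[1,n]$ block of $Bg_\Lambda$. Jacobi's theorem on complementary minors gives the exact identity

$$
4C_n^x=\mathcal A_n\,\det g_{[-1,n]}\prod_{j=0}^{n-1}(-t_j),\qquad
\mathcal A_n=\det\Big(\sum_{x\in\Lambda}(g_\Lambda^{-1})_{ix}\,w_x^{(k)}\Big)_{i,k\in\{-1,0\}}. \tag{11}
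$$

Here $w^{(-1)}$ and $w^{(0)}$ are the first two columns of $B^{-1}$. They solve $(hw)_j=0$ for $j\ge0$, with $w^{(k)}_i=\delta_{ik}$ for $i\in\{-1,0\}$, and do not depend on $n$. We show that $\mathcal A_n$ has a finite, strictly positive limit.

**Convergence of $\mathcal A_n$.** The three-term recursion gives

$$
|w_x^{(-1)}|=|t_{-1}|\,d_x(0),\qquad |w_x^{(0)}|=\frac{|\det h_{[0,x-1]}|}{|t_0\cdots t_{x-1}|}.
$$

Replacing $h$ by $h-i\omega$ increases the modulus of each determinant. Moreover

$$
\det(h_{[0,x-1]}-z)=\big(\Omega_0-z-t_0^2G^{[1,x-1]}_{11}\big)\det(h_{[1,x-1]}-z).
$$

Therefore

$$
|w_x^{(k)}|\le C\,d_x(\pi T). \tag{12}
$$

To estimate $g_\Lambda^{-1}$, work in a finite chain $[-L,L]$ with $L>n+1$, and put $F=F(h)$. By (5), the off-diagonal part of $F$ is that of $-4T\sum_{k\ge1}\nu_k\,\mathrm{Im}\,G(i\nu_k)$. Equations (8) and (10) then give

$$
\|F_{\le0,\ \ge x}\|\le b_x\equiv\frac{\beta\,(r_1+2\pi T)}{6\,d_x(2\pi T)}\qquad(x\ge2).
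$$

Write the complement of $\Lambda$ as $c=\mathcal L\cup\mathcal R$, with $\mathcal L$ on the left and $\mathcal R$ on the right. The Schur formula reads

$$
g_\Lambda^{-1}=F_{\Lambda\Lambda}-F_{\Lambda c}F_{cc}^{-1}F_{c\Lambda}. \tag{13}
$$

For $2\le x\le n$ set $y=F_{cc}^{-1}F_{cx}$. Since $F\ge2T$ and $\|Fe_x\|\le2T+r_x$, we have $\|y\|\le1+\beta r_x/2$. The equation $F_{\mathcal{LL}}y_{\mathcal L}=F_{\mathcal Lx}-F_{\mathcal{LR}}y_{\mathcal R}$ gives $\|y_{\mathcal L}\|\le\frac\beta2b_x(1+\|y\|)$. Thus for $i\in\{-1,0\}$

$$
|(g_\Lambda^{-1})_{ix}|=|F_{ix}-F_{i\mathcal L}y_{\mathcal L}-F_{i\mathcal R}y_{\mathcal R}|
\le b_x\Big(2+\frac{\beta r_i}2\Big)\Big(2+\frac{\beta r_x}2\Big). \tag{14}
$$

This bound is independent of $L$ and $n$, so it holds in the infinite chain.

For a fixed finitely supported $\varphi$,

$$
\langle\varphi,g_\Lambda^{-1}\varphi\rangle=\sup_{\psi\in\mathbb R^\Lambda}\big[2\langle\varphi,\psi\rangle-\langle\psi,g(h)\psi\rangle\big].
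$$

This increases with $n$, and by (13) it is at most $2T\|\varphi\|^2+\|\varphi\|\|h\varphi\|$. By polarization, every entry $(g_\Lambda^{-1})_{ix}$ converges as $n\to\infty$.

By (7), (12) and (14), the terms of the sums in (11) are bounded, uniformly in $n$, by

$$
C(1+r_x)\frac{d_x(\pi T)}{d_x(2\pi T)}=e^{-x[\gamma(2\pi iT)-\gamma(i\pi T)]+o(x)}.
$$

This is summable. Dominated convergence gives $\mathcal A_n\to\mathcal A<\infty$.

**Positivity of $\mathcal A$.** Rotating suitable spins by $\pi$ about the $z$ axis makes all $t_j$ negative. It multiplies $C^x_n$ by $\prod_{j=0}^{n-1}\mathrm{sgn}(-t_j)$ and leaves $\mathcal A_n$ unchanged, so assume $t_j<0$. Put

$$
h'=h_{[0,n]},\qquad v_n=|t_{-1}|+|t_n|,\qquad Y_n=\sum_{j=0}^{n-1}\ln|t_j|+\mathrm{Tr}\ln g(h').
$$

Let $H'$ be $H$ without the bonds $(-1,0)$ and $(n,n+1)$. In the $s^z$ basis, $s_0^xs_n^x$ has nonnegative entries, and $e^{-\beta H}\ge e^{-\beta H'}\ge0$ entrywise. Also $\|H-H'\|\le v_n$, so $\mathrm{Tr}\,e^{-\beta H}\le e^{\beta v_n}\mathrm{Tr}\,e^{-\beta H'}$. Hence

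$$
C_n^x\ge e^{-\beta v_n}C_n',
$$

where $C_n'$ is the end-to-end correlation of the isolated segment $[0,n]$.

Let $\epsilon_0,\dots,\epsilon_n$ be the eigenvalues of $h'$, first assumed nonzero. For the isolated segment, (4) is a cofactor of $\tanh(\beta h'/2)$. Use $\coth(\beta E/2)=2T\sum_{k\in\mathbb Z}(E-i\nu_k)^{-1}$, summed symmetrically, and Cramer's rule:

$$
4C_n'=\det\tanh\frac{\beta h'}2\,\Big[\coth\frac{\beta h'}2\Big]_{0n}
=2e^{Y_n}\;T\sum_{k\in\mathbb Z}\prod_{m=0}^n\frac{\epsilon_m}{\epsilon_m-i\nu_k}. \tag{15}
$$

The numbers $\epsilon/(\epsilon-i\nu_k)$ are the Fourier coefficients of the probability density

$$
p_\epsilon(\tau)=\frac{\epsilon e^{-\epsilon\tau}}{1-e^{-\beta\epsilon}}\ge Te^{-\beta|\epsilon|}
$$

on the circle $0\le\tau<\beta$. The last factor $T\sum_k\prod_m$ in (15) is therefore $(p_{\epsilon_0}*\cdots*p_{\epsilon_n})(0)$. A convolution of probability densities is at least the minimum of any one of them, and some $|\epsilon_m|$ is at most $r_0$. We obtain

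$$
4C_n^x\ge2T\,e^{-\beta(r_0+v_n)}\,e^{Y_n}. \tag{16}
$$

Zero eigenvalues are covered by continuity.

Next we compare $g_{[0,n]}$ with $g(h')$. By (5), their difference is

$$
\sum_{k\ge0}\frac{4T}{\omega_k}\,\mathrm{Im}\big[G(i\omega_k)_{[0,n]}-G^{[0,n]}(i\omega_k)\big].
$$

By the resolvent identity, each bracket is $G^{[0,n]}(i\omega_k)$ times a matrix of trace norm at most $v_n/\omega_k$. Also $\|F(h')G^{[0,n]}(i\omega_k)\|\le2$. The inequality $\ln\det X\le\mathrm{Tr}(X-1)$ for positive $X$ now gives

$$
\ln\det g_{[0,n]}-\ln\det g(h')\le\mathrm{Tr}\,F(h')\big[g_{[0,n]}-g(h')\big]\le\sum_{k\ge0}\frac{8Tv_n}{\omega_k^2}=\beta v_n .
$$

Since $g\le\beta/2$, adding one site multiplies the determinant of a block by at most $\beta/2$. Thus

$$
\det g_{[-1,n]}\prod_{j=0}^{n-1}|t_j|\le\tfrac\beta2\,e^{\beta v_n}e^{Y_n}. \tag{17}
$$

Equations (11), (16) and (17) give $\mathcal A_n\ge4T^2e^{-\beta(r_0+2v_n)}$. Along good $n$ this is bounded away from zero. The limit exists, so $\mathcal A>0$.

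**The $xx$ correlation length.** Restoring the signs, we have proved the asymptotic equality

$$
\boxed{\ \langle s_0^xs_n^x\rangle=\frac{\mathcal A+o(1)}4\,\det g_{[-1,n]}\prod_{j=0}^{n-1}\Big(-\frac{J_j}2\Big),\qquad0<\mathcal A<\infty.\ } \tag{18}
$$

Equations (16)–(18) also show that

$$
\big|\ln|C_n^x|-Y_n\big|\le C+\beta|t_n|. \tag{19}
$$

By (6), (18) and (19), $n^{-1}\ln\det g_{[-1,n]}\to\int\ln g\,dN$ along good $n$. The sequence $(2T)^n\det g_{[-1,n]}$ is nonincreasing, and ratios of consecutive good $n$ tend to 1. The limit therefore holds along all $n$, and

$$
\boxed{\ -\lim_{n\to\infty}\frac{\ln|C_n^x|}{n}=-\overline{\ln|t_j|}-\int\ln g\,dN=\frac1{\xi_x},\ } \tag{20}
$$

with $\xi_x$ as in (1).

**The $zz$ correlation length.** By (5), $K_{0n}=4T\sum_{k\ge0}\mathrm{Re}\,G_{0n}(i\omega_k)$. By (10), the terms with $k\ge1$ sum to at most $C/d_n(3\pi T)$ in modulus. Equations (7), (9) and (10) give

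$$
|G_{0n}(i\pi T)|=e^{-n\gamma(i\pi T)+o(n)}. \tag{21}
$$

Thus the terms with $k\ge1$ are exponentially smaller than $|G_{0n}(i\pi T)|$, and only the phase of the latter remains to be controlled.

At $z=i\pi T$ we have $G_{0,n+1}=qG_{0n}$, with $q=-t_nG^{[n+1,\infty)}_{n+1,n+1}$. By (10), both $|q|$ and $1/|\mathrm{Im}\,q|$ are at most $e^{o(n)}$. The identity

$$
\mathrm{Im}\,q\;\mathrm{Im}\,G_{0n}=\mathrm{Re}\,q\;\mathrm{Re}\,G_{0n}-\mathrm{Re}\,G_{0,n+1}
$$

shows that $|\mathrm{Re}\,G_{0n}|+|\mathrm{Re}\,G_{0,n+1}|\ge e^{-o(n)}|G_{0n}|$. Hence

$$
\boxed{\ -\lim_{n\to\infty}\frac1n\ln\big(|C_n^z|+|C_{n+1}^z|\big)=2\gamma(i\pi T)=\frac1{\xi_z}.\ } \tag{22}
$$

Two sites are needed in general, because $C_n^z$ vanishes at even $n>0$ when all fields are zero.

One general consequence is that $\xi_x>2\xi_z$ for every ergodic chain. Indeed, $\coth^2u\le1+u^{-2}$ gives $1/\xi_x\le\gamma(2iT)<\gamma(i\pi T)$.

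## 4. Correlation lengths and their fluctuations for Lorentzian disorder

In the model of Ref. 7 the $J_j$ are independent, and

$$
p(J_j)=\frac1\pi\frac{\Gamma}{(J_j-J)^2+\Gamma^2},\qquad\Omega_j=\Omega+a\,(t_{j-1}+t_j-J), \tag{23}
$$

with $\Gamma>0$. The centres $J$ and $\Omega$ are called $J_0$ and $\Omega_0$ there. Condition (3) holds for every real $a$, so (18)–(22) apply. Here $\overline{\ln|t_j|}=\ln(D/2)$, with $D=\sqrt{J^2+\Gamma^2}$.

**Closed forms.** For $|a|\ge1$, Eq. (12) of Ref. 7 gives the averaged Green function. Its diagonal element yields the density of states

$$
\overline{\rho(E)}=\int_0^\pi\frac{d\kappa}{\pi^2}\frac{\eta_\kappa}{(E-\varepsilon_\kappa)^2+\eta_\kappa^2},\qquad
\varepsilon_\kappa=\Omega+J\cos\kappa,\quad\eta_\kappa=\Gamma|a+\cos\kappa|. \tag{24}
$$

Let $\Gamma_{\rm E}$ denote Euler's gamma function. The reflection formula gives

$$
g(E)=\frac1{2\pi T}\left|\frac{\Gamma_{\rm E}(\frac12-iE/2\pi T)}{\Gamma_{\rm E}(1-iE/2\pi T)}\right|^2 .
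$$

The logarithm of the modulus of this ratio is harmonic in the upper half-plane and grows logarithmically. By the Poisson formula, its Lorentzian average is its value at $\varepsilon_\kappa+i\eta_\kappa$. Equation (20) becomes

$$
\boxed{\ \frac1{\xi_x}=\ln\frac{4\pi T}{D}+\frac2\pi\int_0^\pi d\kappa\,\ln\left|\frac{\Gamma_{\rm E}(1+u_\kappa)}{\Gamma_{\rm E}(\frac12+u_\kappa)}\right|,\qquad u_\kappa=\frac{\eta_\kappa-i\varepsilon_\kappa}{2\pi T}.\ } \tag{25}
$$

In the same way,

$$
\gamma(i\omega)=\frac1\pi\int_0^\pi\ln|X+Z\cos\kappa|\,d\kappa-\ln\frac{|Z|}2,
$$

with $X=\Omega+i(\omega+|a|\Gamma)$ and $Z=J+i\,\mathrm{sgn}(a)\Gamma$. This integral is standard and gives $\cosh\gamma=(|X+Z|+|X-Z|)/2|Z|$. Therefore

$$
\boxed{\ \cosh\frac1{2\xi_z}=\frac{\sqrt{(\Omega+J)^2+(\pi T+|a+1|\Gamma)^2}+\sqrt{(\Omega-J)^2+(\pi T+|a-1|\Gamma)^2}}{2D}.\ } \tag{26}
$$

At $T=0$ the right side equals $\cosh\gamma(0)$. For Nishimori's model with field width $\Gamma_{\rm N}$, replace $\eta_\kappa$ and $|a\pm1|\Gamma$ by $\Gamma_{\rm N}$, and $D$ by $|J|$.

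**Decay of $C_n^z$ at every distance.** For model (23) with $a\ne0$, the second term in (22) can be dropped. Fix all couplings except $t=t_0$, and take $z=i\pi T$. Eliminating all sites other than 0 and 1 gives

$$
G_{0n}=\frac{c_n\,t}{Q(t)},\qquad Q(t)=(\alpha+at)(\alpha'+at)-t^2 .
$$

Here $c_n\ne0$ does not depend on $t$. The numbers $\alpha,\alpha'$ depend on neither $t$ nor $n$, and have negative imaginary parts.

The polynomial $Q$ is not a multiple of a real polynomial. For $|a|\ne1$ its leading coefficient is real and nonzero, while $a(\alpha+\alpha')$ is not real. For $|a|=1$ it is linear, and its root is not real because $\mathrm{Im}(1/\alpha+1/\alpha')>0$.

By compactness, the coefficient vector of $\mathrm{Re}(e^{-i\theta}Q)$ is bounded away from zero uniformly in $\theta$. On any bounded interval, the set where $|\mathrm{Re}(e^{-i\theta}Q(t))|<n^{-4}$ therefore has length $O(n^{-2})$. Take $\theta=\arg c_n$. The Borel–Cantelli lemma and Fubini's theorem give $|\mathrm{Re}\,G_{0n}|\ge|G_{0n}|/(Cn^4)$ for all large $n$, almost surely. With (21),

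$$
\lim_{n\to\infty}n^{-1}\ln|C_n^z|=-1/\xi_z .
$$

**Sample-to-sample fluctuations.** For model (23) with any real $a$, we prove that, in distribution,

$$
\frac{\ln|C_n^x|+n/\xi_x}{\sqrt n}\ \longrightarrow\ \mathcal N(0,\sigma^2),\qquad0<\sigma<\infty. \tag{27}
$$

By (19) it suffices to treat $Y_n$. We use the usual martingale method for linear eigenvalue statistics (cf. Refs. 19, 20).

The function $\phi=\ln g$ satisfies $|\phi'(E)|\le\min(\beta,1/|E|)$. A perturbation $V$ of rank at most two changes the eigenvalue counting function by at most 2 pointwise, and by at most $\|V\|_1$ in $L^1$. It therefore changes $\mathrm{Tr}\,\phi$ by at most $c\ln(2+\|V\|)$, with a non-random $c$. Applying this to the removal of one bond shows that $|\overline{Y_{n+m+1}}-\overline{Y_n}-\overline{Y_m}|$ is bounded. Hence $\overline{Y_n}=\lambda n+O(1)$ for some $\lambda$.

Let $Y_n^{(j)}$ be $Y_n$ with $t_j$ replaced by an independent copy $t_j'$. Then

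$$
Y_n-\overline{Y_n}=\sum_{j=-1}^n\Delta_{n,j},\qquad\Delta_{n,j}=\mathbb E\big[Y_n-Y_n^{(j)}\,\big|\,t_i,\ i\le j\big].
$$

The differences $Y_n-Y_n^{(j)}$ are bounded by a constant times $1+|\ln|t_j||+|\ln|t_j'||$, which is square integrable. So $\mathrm{Var}\,Y_n=O(n)$, and (6) identifies $\lambda=-1/\xi_x$.

For $0\le j<n$,

$$
Y_n-Y_n^{(j)}=\ln\Big|\frac{t_j}{t_j'}\Big|+\int_{t_j'}^{t_j}\mathrm{Tr}\Big[\frac{\partial h}{\partial t_j}\,\phi'(h_{[0,n]})\Big]_{t_j=s}ds .
$$

The matrix $\partial h/\partial t_j$ is supported on two sites, and $\phi'$ is bounded and continuous. Let $\Delta_j$ be defined like $\Delta_{n,j}$, with $h$ in place of $h_{[0,n]}$ in this formula. Strong convergence of the truncations and dominated convergence give $\|\Delta_{n,j}-\Delta_j\|_{L^2}\to0$ as $\min(j,n-j)\to\infty$. By orthogonality, $Y_n-\overline{Y_n}-\sum_{j=-1}^n\Delta_j$ has variance $o(n)$.

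The $\Delta_j$ are stationary, ergodic, square-integrable martingale differences. Billingsley's central limit theorem for such sequences$^{21}$ gives (27), with $\sigma^2=\overline{\Delta_0^2}$. Finally, $\Delta_0-\ln|t_0|$ is bounded for $|t_0|\le1$. Thus $\Delta_0$ is unbounded and $\sigma>0$.

**Discussion.** For a uniform chain, (1) reduces to

$$
\frac1{\xi_x}=\frac1\pi\int_0^\pi\ln\Big|\coth\frac{\varepsilon_\kappa}{2T}\Big|\,d\kappa+\gamma(0),
$$

with $\gamma(0)=0$ below saturation and $\gamma(0)=\mathrm{arccosh}|\Omega/J|$ above it. At high temperature, (25) gives $1/\xi_x=\ln(4T/D)+o(1)$. This agrees with the leading high-temperature term $4C_n^x\simeq\prod_j(-\beta J_j/4)$.

At low temperature there are two regimes for $|a|\ge1$. Unless $|a|=1$ and $\Omega=aJ$, the quantity $\varepsilon_\kappa+i\eta_\kappa$ never vanishes, and $\gamma(0)>0$. Stirling's expansion of (25), together with (26), gives

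$$
\frac1{\xi_x}=\gamma(0)+\frac{\pi^2}2\,\overline{\rho(0)}\,T+O(T^3),\qquad
\frac1{\xi_z}=2\gamma(0)+2\pi^2\,\overline{\rho(0)}\,T+O(T^2).
$$

Both lengths saturate. Their thermal corrections involve the same $\overline{\rho(0)}$ that fixes the linear specific heat.

If $|a|=1$ and $\Omega=aJ$, then $\gamma(0)=0$, however strong the disorder. The two inverse lengths are then the integrals of $\ln|\coth(E/2T)|$ and $\ln(1+\pi^2T^2/E^2)$ against $\overline{\rho(E)}$. By Eq. (13) of Ref. 7, $|E|^{1/2}\,\overline{\rho(E)}$ is bounded and has one-sided limits at $E=0$. Rescaling $E$ by $T$ and using (26), we find as $T\to0$

$$
\frac1{\xi_z}\simeq\frac{2\sqrt{\pi T(D+\Gamma)}}{D},\qquad
\frac{\xi_z}{\xi_x}\to\frac{(1-2^{-3/2})\,\zeta(3/2)}{\sqrt2\,\pi}\approx0.38,
$$

where $\zeta$ is the Riemann function. Thus the band edge found in Ref. 7 to resist smearing at $|a|\approx1$ produces, at $|a|=1$, correlation lengths that diverge as $T^{-1/2}$.

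## 5. Conclusions

For every ergodic isotropic XY chain satisfying (3) and every $T>0$, we have obtained the asymptotic form (18) of the $xx$ correlation and both correlation lengths (1). An exact density of states therefore also yields the exact decay rates of the spin correlations. For the Derzhko–Richter chain this extends the exact solution from thermodynamics to the closed forms (25) and (26), with the fluctuation law (27).

These results describe almost every sample, with $n\to\infty$ taken at fixed $T>0$. They do not determine the ground-state correlations. Nor do they determine the decay of disorder-averaged correlations, which rare samples may dominate. For $|a|<1$, formulas (1) and (27) still hold, but we have no closed form for the density of states.

## References

1. E. Lieb, T. Schultz and D. Mattis, Ann. Phys. **16**, 407 (1961).
2. E. Barouch and B. M. McCoy, Phys. Rev. A **3**, 786 (1971).
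3. A. R. Its, A. G. Izergin, V. E. Korepin and N. A. Slavnov, Phys. Rev. Lett. **70**, 1704 (1993).
4. A. Klümper, Z. Phys. B **91**, 507 (1993).
5. H. Nishimori, Phys. Lett. A **100**, 239 (1984).
6. P. Lloyd, J. Phys. C **2**, 1717 (1969).
7. O. Derzhko and J. Richter, Phys. Rev. B **55**, 14298 (1997); equation numbers refer to arXiv:cond-mat/9705163.
8. W. John and J. Schreiber, Phys. Status Solidi B **66**, 193 (1974).
9. O. Derzhko and J. Richter, arXiv:cond-mat/9810143.
10. O. Derzhko and T. Krokhmalskii, arXiv:cond-mat/9811021.
11. A. Klein and J. F. Perez, Commun. Math. Phys. **128**, 99 (1990).
12. E. Hamza, R. Sims and G. Stolz, arXiv:1108.3811.
13. R. Sims and S. Warzel, arXiv:1509.00450.
14. R. H. McKenzie, Phys. Rev. Lett. **77**, 4804 (1996).
15. K. Vervoort, W. Tang and N. Bultinck, arXiv:2504.21089.
16. D. J. Thouless, J. Phys. C **5**, 77 (1972).
17. A. Böttcher and H. Widom, arXiv:math/0604009.
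18. W. Kirsch and L. Pastur, Sb. Math. **206**, 93 (2015).
19. L. Pastur and M. Shcherbina, J. Math. Phys. Anal. Geom. **14**, 362 (2018).
20. K. D. Trinh, arXiv:1710.03921.
21. P. Billingsley, Proc. Amer. Math. Soc. **12**, 788 (1961).
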